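\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

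\begin{document}

\title[Absence of collisions for viscoelastic solids in a fluid]{Absence of collisions for second-gradient viscoelastic solids in a planar viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscoelastic bulk solids at large strain that move freely in a two-dimensional incompressible Navier--Stokes fluid with no-slip coupling. If the elastic energy contains the $q$-th power of the second gradient with $q\geq 40$, we prove that the solids cannot touch the container, each other or themselves in finite time. This holds for every weak solution of finite energy, without smallness or symmetry assumptions. As a consequence, globally injective weak solutions exist for all times. For $2<q<40$, a collision requires blow-up of the $C^{1,19/20}$-norm of the deformation. The proof shows that the fluid keeps a nonlocal penalty term of Kr\"omer--Valdman type bounded, although no such term appears in the equations.
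\end{abstract}

\maketitle

\section{Introduction}

A body immersed in an incompressible fluid can reach an obstacle only after the fluid between them has been squeezed out. If the fluid is viscous and sticks to both surfaces, this may take infinitely long. For a rigid disk in a planar Navier--Stokes flow, the absence of collisions was proved by Hesla and Hillairet \cite{Hes,Hil}. It depends on the shape, and rigid bodies with a sufficiently sharp $C^{1,\alpha}$ tip do collide \cite{GVH}. For an elastic body the shape is an unknown. Moreover, such a body can also run into itself.

The available results for elastic structures concern beams and plates that move vertically above a flat wall. Grandmont and Hillairet \cite{GH} excluded contact for strong solutions with a damped beam, and Liu \cite{Liu} recently removed the damping. Conditional results for plates can be found in \cite{BR,BKLM}. For bulk solids at large strain, Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS} constructed weak solutions in a second-gradient model, up to the first collision. Solutions that continue through contact are known if the fluid is absent \cite{CGK} or compressible \cite{KMT}. An incompressible fluid is expected to prevent collisions of bulk solids altogether \cite{BKS,GSST}. To our knowledge this has not been proved in any such model; see also the introduction of \cite{CKS}, which points to numerical evidence.

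Here we give a proof in two dimensions, for the model of \cite{BKS} with a large exponent $q$ in the second-gradient term. Our argument is related to an idea of Kr\"omer and Valdman \cite{KV} in static elasticity. They add to the energy of a deformation $\eta$ a large multiple of
\begin{equation}\label{KV}
 \iint \Big[\,|p-p'|-\frac1\eps|\eta(p)-\eta(p')|\,\Big]^+\,dp\,dp',
\end{equation}
a double integral over the reference configuration. Deformations of bounded energy are uniformly locally bi-Lipschitz. Therefore \eqref{KV} detects only near contact of distant material points, and a bound on a suitable multiple of it forces injectivity. Related terms on the boundary were studied in \cite{KR,KV2}.

We use such a term as a Lyapunov functional. In Section~\ref{sec:pen}, after the model has been described in Section~\ref{sec:model}, we superpose boundary versions of \eqref{KV} over all $\eps$. In a thin gap of width $h$, the resulting functional behaves like $\int m/h\,dx$, where $m$ is the product of the densities of reference length on the two sides. Without the weight $m$, this is the quantity estimated in \cite{GH}. The weight, which corresponds to integrating over the reference configuration, is decisive for bulk solids. Their surfaces can slide and stretch, and $m$ cancels the leading contribution of the fluid dragged along in this way (Proposition~\ref{prop:evol}). What remains is controlled by the momentum balance, with a test field that opens the gap (Section~\ref{sec:test}). This excludes collisions (Theorem~\ref{thm:main}) and leads to global existence (Section~\ref{sec:ex}, Corollary~\ref{cor:global}).

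These conclusions are unconditional for $q\ge40$. For $2<q<40$ we obtain only a blow-up criterion, and we do not treat three dimensions.

\section{The model and standing assumptions}\label{sec:model}

\subsection{Energy and dissipation}
The container $\Omega\subset\RR^2$ is a bounded smooth domain. The reference configuration $Q\subset\RR^2$ is a bounded smooth open set, with one component for each body. After a translation, $\bar Q\cap\bar\Omega=\emptyset$. The elastic energy is
\[
 E(\eta):=\int_Q W(\nabla\eta)+\frac1q|\nabla^2\eta|^q\,dp
\]
if $\det\nabla\eta>0$ a.e., and $+\infty$ otherwise. The viscous stress in the solid is $\DD(\nabla\eta)\nabla\partial_t\eta$, where $\DD(F)$ is a symmetric linear map on $\RR^{2\times2}$. We assume that $W\in C^2$ and $\DD\in C^1$ on $\{\det F>0\}$, and that
\[
 W(F)\ge c(\det F)^{-q_*}-C,\qquad \DD(F)X:X\ge c|F^TX+X^TF|^2,\qquad q>2,\quad q_*>\frac{2q}{q-2},
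\]
with $c>0$. This includes the prototypical Kelvin--Voigt material of \cite{BKS}. In the next lemma, the determinant bound is due to Healey and Kr\"omer \cite{HK}, and the last assertion is the local bi-Lipschitz estimate of \cite{KV}.

\begin{lem}\label{lem:HK}
For each $E_0$ there are $c,C>0$ such that every $\eta\in W^{2,q}(Q;\RR^2)$ with $\eta(Q)\subset\bar\Omega$ and $E(\eta)\le E_0$ satisfies $\|\eta\|_{C^{1,1-2/q}}\le C$, $\det\nabla\eta\ge c$, and $|\eta(p)-\eta(p')|\ge c|p-p'|$ whenever $|p-p'|\le c$.
\end{lem}

We call $\eta\in C^1(\bar Q;\RR^2)$ \emph{separated} if it is injective on $\bar Q$, $\det\nabla\eta>0$ on $\bar Q$, and $\eta(\bar Q)\subset\Omega$. This is an open condition in $C^1$.

\subsection{Weak solutions}
The solid occupies $\cS(t):=\eta(t,Q)$ and the fluid occupies $\cF(t):=\Omega\setminus\eta(t,\bar Q)$. A single velocity field $u$ on $\Omega$ describes both. Given constants $\varrho_f,\varrho_s,\nu>0$, the density is $\varrho=\varrho_f$ in $\cF$ and $\varrho=(\varrho_s/\det\nabla\eta)\circ\eta^{-1}$ in $\cS$. The data are a separated $\eta_0$ with finite energy and density $\varrho_0$, a velocity $u_0\in L^2(\Omega;\RR^2)$, and a force $f\in C([0,\infty)\times\bar\Omega;\RR^2)$. With $e(u):=\frac12(\nabla u+\nabla u^T)$, let
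\begin{align*}
 \cV_\eta(u,\xi)&:=\int_Q\DD(\nabla\eta)\nabla(u\circ\eta):\nabla(\xi\circ\eta)+2\nu\int_{\cF}e(u):e(\xi),\\
 \cR_{\eta,u}(\xi)&:=\int_\Omega\varrho_0u_0\cdot\xi(0)+\int_0^T\!\!\int_\Omega\varrho\,\big(u\cdot(\partial_t\xi+(u\cdot\nabla)\xi)+f\cdot\xi\big)\\
 &\qquad-\int_0^T\cV_\eta(u,\xi)+\langle DE(\eta),\xi\circ\eta\rangle\,dt .
\end{align*}
We abbreviate Bochner spaces by $L^2H^1$ and so on, with time first. A \emph{weak solution} on $[0,T)$, $T\le\infty$, is a pair $(\eta,u)$ with the following properties.
\begin{enumerate}
\item[(i)] On $(0,T')$, for every finite $T'\le T$, the energy $E(\eta)$ is bounded, $\eta\in H^1H^1$ and $u\in L^\infty L^2\cap L^2H^1_0$.
\item[(ii)] $\eta(0)=\eta_0$, $\eta(t)$ is separated for $t<T$, $\partial_t\eta=u\circ\eta$, and $\Div u=0$ in $\cF$.
\item[(iii)] $\cR_{\eta,u}(\xi)=0$ for every \emph{test field}, that is, every $\xi\in L^\infty H^1\cap H^1L^2$ with compact support in $[0,T)\times\Omega$, $\xi\circ\eta\in L^\infty W^{2,q}\cap H^1H^1$ and $\Div\xi=0$ in $\cF$.
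\end{enumerate}
If $T<\infty$, then $\eta\in C([0,T];C^1(\bar Q))$ by interpolation. We say that a \emph{collision} occurs at time $T$ if $\eta(T)$ is not separated.

\begin{rem}\label{rem:class}
The test fields in \cite{BKS} are smooth across the interface. We also admit fields whose gradient jumps there. They encode the natural boundary condition for the second-gradient term, which is part of the model in \cite{BKS}, and our proof needs them. For this reason, Section~\ref{sec:ex} contains an independent existence proof.
\end{rem}

\section{A boundary penalty term and its evolution}\label{sec:pen}

Let $\Gamma:=\partial Q\cup\partial\Omega$, and put $\eta(p):=p$ on $\partial\Omega$. Integrating with respect to arc length, we define
\[
 \cP(\eta):=6\int_0^\infty\!\!\iint_{\Gamma\times\Gamma}\Big[|p-p'|-\frac{|\eta(p)-\eta(p')|}{\eps}\Big]^+dp\,dp'\,\frac{d\eps}{\eps^3}
 =\iint_{\Gamma\times\Gamma}\frac{|p-p'|^3\,dp\,dp'}{|\eta(p)-\eta(p')|^2}.
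\]
This functional is locally bounded on the set of separated deformations.

\begin{thm}[absence of collisions]\label{thm:main}
Let $(\eta,u)$ be a weak solution on $[0,T)$ with $T<\infty$. Suppose that $q\ge40$, or more generally that $q>2$ and
\begin{equation}\label{holder}
 \sup_{t<T}\|\eta(t)\|_{C^{1,\alpha}(\bar Q)}<\infty,\qquad\alpha:=\tfrac{19}{20}.
\end{equation}
Then $\sup_{t<T}\cP(\eta(t))<\infty$, and $\eta(T)$ is separated.
\end{thm}

\begin{rem}
For $q\ge40$, \eqref{holder} follows from Lemma~\ref{lem:HK}. We do not expect the value of $\alpha$ to be optimal. It is chosen so that the errors in \eqref{param} and \eqref{omega} below are of lower order than $\cP$.
\end{rem}

The proof is completed at the end of Section~\ref{sec:test}. Until then, $(\eta,u)$ is as in the theorem.

\subsection{The geometry near a contact point}
A \emph{contact pair} consists of two different points $p_+\in\bar Q$ and $p_-\in\bar Q\cup\partial\Omega$ with $\eta(T,p_+)=\eta(T,p_-)$. By Lemma~\ref{lem:HK}, these pairs form a compact set. It is empty if and only if $\eta(T)$ is separated.

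\begin{lem}\label{lem:chart}
Every contact pair lies in $\Gamma\times\Gamma$ and has a \emph{chart}. By this we mean Cartesian coordinates $(x,y)$ centered at the contact point, and numbers $l>l'>0$ and $t_0<T$, such that for $t_0\le t<T$:
\begin{enumerate}
\item[(a)] In $(-4l,4l)^2$, the fluid region is $\{H_-(t,x)<y<H_+(t,x)\}$, with $H_\pm(t)$ bounded in $C^{1,\alpha}$. The width $h:=H_+-H_-$ satisfies $0<h\le l/2$, and $h(t,0)\to0$ as $t\to T$.
\item[(b)] The graph of $H_\pm$ is traced by $\gamma_\pm(t,s):=\eta(t,p_\pm(s))$, where $p_\pm(\cdot)$ parametrize two disjoint closed arcs of $\Gamma$ by arc length, and $\partial_s\gamma_{\pm,1}\ge c>0$. We write $s_\pm(t,\cdot)$ for the inverse of $\gamma_{\pm,1}(t,\cdot)$.
\item[(c)] There are $\chi_\pm\in C_c^\infty(\RR;[0,1])$ such that $\chi_\pm(s_\pm(t,x))$ equals $1$ for $|x|\le l'$ and $0$ for $|x|\ge l/2$.
\end{enumerate}
The number $l$ can be taken arbitrarily small without increasing the bound in {\rm(a)}.
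\end{lem}

\begin{proof}
The map $\eta(T)$ is a local diffeomorphism and a $C^1$-limit of separated maps. So it sends disjoint open subsets of $Q$ to disjoint subsets of $\Omega$. Near each preimage of the contact point, the image of $Q$ fills a half-plane to first order, and it fills the whole plane if the preimage is interior. If the contact point lies on $\partial\Omega$, the exterior of $\Omega$ fills another half-plane. Hence there are exactly two preimages in $\bar Q\cup\partial\Omega$, both lie on $\Gamma$, and their half-planes are complementary. Take the common tangent as the $x$-axis. The assertions follow from \eqref{holder} and $\eta\in C([0,T];C^1)$, by choosing first $l$, then $\chi_\pm$ and $l'$, and finally $t_0$.
\end{proof}

We assume that contact pairs exist, since otherwise there is nothing to prove. We fix finitely many charts whose sets $\{(p_+(s),p_-(s')):|\gamma_{+,1}(T,s)|,|\gamma_{-,1}(T,s')|<l'/2\}$ cover all contact pairs, and a common $t_0$ close to $T$. A prime on a function denotes its derivative in the spatial variable. In each chart, let
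\[
 \mu_\pm:=\chi_\pm(s_\pm)^4s_\pm',\qquad m:=\mu_+\mu_- .
\]
These functions are bounded in $C^\alpha$. The constants in $\lesssim$ and $O(\cdot)$ may depend on the solution and the charts, but not on time or on the parameters $t_1$ and $N$ below.

\begin{lem}\label{lem:P}
For $t_0\le t<T$,
\begin{equation}\label{Pcomp}
 \sum_{\rm charts}\int_{-4l}^{4l}\frac{dx}h\lesssim\cP(\eta(t))\lesssim1+\sum_{\rm charts}\int\frac mh\,dx .
\end{equation}
For $|x|\le3l$ we have $|h'|\lesssim h^{\alpha/(1+\alpha)}$ and $h^{-\alpha/(1+\alpha)}\lesssim\cP(\eta(t))$.
\end{lem}

\begin{proof}
The squared distance between $(x,H_+(x))$ and $(\tilde x,H_-(\tilde x))$ is comparable to $|x-\tilde x|^2+h(x)^2$. The integral of its reciprocal over $\tilde x$ is therefore comparable to $1/h(x)$. Also, $m\gtrsim1$ for $|x|\le l'$. Outside the covering sets and their transposes, the integrand of $\cP$ is bounded, by Lemma~\ref{lem:HK} and compactness. This proves \eqref{Pcomp}.

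Next, $0<h(x+\sigma)\le h(x)+h'(x)\sigma+C|\sigma|^{1+\alpha}$ for $|\sigma|\le l$. Taking $\sigma=\pm c\,h(x)^{1/(1+\alpha)}$ gives the bound on $h'$, as in Glaeser's inequality. It follows that $h(x+\sigma)\lesssim h(x)$ between these two values of $\sigma$. Integrating $1/h$ over this interval gives the last claim.
\end{proof}

\subsection{Evolution of the penalty term}
Fix a chart, a time $t_1\in(t_0,T)$, and a number $N\ge\max\{N_0,\sup_{[t_0,t_1]}\cP(\eta)\}$, where $N_0$ is a large constant. All times now lie in $[t_0,t_1]$. Put
\begin{equation}\label{param}
 \tau:=N^{-1.8},\qquad K:=\tau^{\alpha-1}=N^{0.09},\qquad\Lambda:=K\tau^{-1/2}=N^{0.99}.
\end{equation}
Thus a function bounded in $C^\alpha$ varies by $O(K\tau)$ over a distance $\tau$. By Lemma~\ref{lem:P}, on $[-3l,3l]$ we have
\begin{equation}\label{hbounds}
 h\gtrsim N^{-2.06}\gg K^2\tau^2,\qquad|h'|^2\lesssim Kh,\qquad\|h^{-1/2}\|_2\lesssim N^{0.5},\qquad\|h^{-3/2}\|_2\lesssim N^{2.56}.
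\end{equation}
In the gap $\cG(t):=\{|x|<3l,\ H_-<y<H_+\}$ we use the coordinate $z:=(y-H_-)/h$. Errors will be measured by
\begin{equation}\label{omega}
 \omega:=\frac{K^2}h+\frac{K^2\tau}{h^2},\qquad\|\omega\|_{L^2(\cG)}\lesssim N^{0.68}+N^{0.94}\lesssim\Lambda .
\end{equation}

Let $D(t):=1+\|u(t)\|_{H^1(\Omega)}$. Then $\int_0^TD^2\,dt<\infty$ and $\|\partial_t\eta\|_{H^1}\lesssim D$. Write $U_\pm(t,x):=u_1(t,x,H_\pm)$. We have $\partial_ts_\pm=-U_\pm s_\pm'$ and $\partial_tH_\pm=u_2(t,x,H_\pm)-H_\pm'U_\pm$. Since $C^\alpha$-functions are multipliers on $H^{1/2}$, the trace theorem gives
\begin{equation}\label{traces}
 \|U_\pm\|_{H^{1/2}}+\|\partial_t\gamma_\pm\|_{H^{1/2}}+\|\partial_ts_\pm\|_{H^{1/2}}+\|\partial_tH_\pm\|_{H^{1/2}}\lesssim D.
\end{equation}
Finally, $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$ is a smooth, even, nonnegative mollifier supported in $[-\eps,\eps]$. We let $P(z):=3z^2-2z^3$ on $[0,1]$, extended by $0$ to the left and by $1$ to the right.

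\begin{prop}\label{prop:evol}
Let $\cJ(t):=\int_{\cG(t)}mh'h^{-2}P''(z)\,\partial_yu_1\,dx\,dy$. Then
\[
 \Big[\int\frac mh\,dx\Big]_{t_0}^t=\frac16\int_{t_0}^t\cJ+O(\Lambda).
\]
\end{prop}

\begin{proof}
An integration by parts in $y$ splits the horizontal flux as
\[
 \int_{H_-}^{H_+}u_1\,dy=h\,\frac{U_++U_-}2+g,\qquad g:=\frac h{12}\int_{H_-}^{H_+}P''(z)\,\partial_yu_1\,dy .
\]
Thus $\cJ=12\int gmh'h^{-3}dx$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{diss}
 \int\frac{(U_+-U_-)^2}h+\frac{g^2}{h^3}\,dx\lesssim D^2 .
\end{equation}
The fluid is incompressible, and $\mu_\pm dx$ is the image of the fixed measure $\chi_\pm^4ds$. Hence
\[
 \partial_th+\Big(h\,\frac{U_++U_-}2+g\Big)'=0,\qquad\partial_t\mu_\pm+(U_\pm\mu_\pm)'=0 .
\]
Let $\eps:=N^{-4}$, $\hat\mu_\pm:=\rho_\eps*\mu_\pm$ and $\hat m:=\hat\mu_+\hat\mu_-$. Then $|\hat\mu_\pm'|\lesssim N^{0.2}$ and $|\hat m-m|\lesssim N^{-3.8}$. By \eqref{traces}, $\partial_t\hat\mu_\pm+(U_\pm\hat\mu_\pm+r_\pm)'=0$ with $\|r_\pm\|_2\lesssim\eps^{1/2}D$. We differentiate $\int\hat m/h$ and integrate by parts. The terms $(U_++U_-)\hat mh'/h^2$ coming from $\partial_th$ and from $\partial_t\hat m$ cancel, and we are left with
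\begin{align*}
 \frac d{dt}\int\frac{\hat m}h={}&2\int\frac{g\hat mh'}{h^3}
 +\int\Big(\frac{U_+-U_-}{2h}(\hat\mu_+\hat\mu_-'-\hat\mu_-\hat\mu_+')-\frac{g\hat m'}{h^2}\Big)\\
 &+\int\Big(r_+\Big(\frac{\hat\mu_-}h\Big)'+r_-\Big(\frac{\hat\mu_+}h\Big)'\Big).
\end{align*}
By \eqref{hbounds} and \eqref{diss}, the second integral is $O(N^{0.7}D)$. The third is $O(N^{0.76}D)$, because $|(\hat\mu_\pm/h)'|\lesssim N^{0.2}h^{-3/2}$. Now integrate in time and replace $\hat m$ by $m$, which costs $O(1)$.
\end{proof}

\section{A test field that opens the gap}\label{sec:test}

We look for a test field whose viscous term in the fluid is $-\nu\cJ$, up to errors of order $\Lambda$. As in \cite{GH}, its stream function has the profile $P$ across the gap. The increment of this stream function has to be close to $-Z_*$, where
\[
 Z_*:=\frac{mh'}{(1+\kappa^2)^2},\qquad\kappa:=H_-' .
\]
This means that each surface is moved in the direction of its curvature. Since weak solutions have no curvature, we work at the scale $\tau$. A different regularization of the test field of \cite{GH} appears in \cite{Liu}.

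We call a function $v$ of time and one spatial variable \emph{tame} if
\[
 |v|\lesssim1,\qquad|v'|\lesssim K,\qquad\|\partial_tv\|_2\lesssim\tau^{-1/2}D .
\]
Smooth functions of tame functions are tame. So is $v\circ\Theta$, provided that $\Theta(t,\cdot)$ is uniformly bi-Lipschitz and $K\|\partial_t\Theta\|_2\lesssim\tau^{-1/2}D$. This applies to $\Theta=\gamma_{\pm,1}$.

\subsection{The test field in the solid}
Near an arc $p_\pm(\cdot)$ of $\partial Q$, we use smooth area-preserving coordinates $(s,r)$ on $\bar Q$, with $0\le r<r_0$ and with $(s,0)$ corresponding to $p_\pm(s)$. They are obtained from normal coordinates by reparametrizing each normal segment. The symbol $\nabla$ still denotes the Cartesian gradient. Write $v_\sigma(s,r):=v(s+\sigma,r)$ and $\delta_\sigma v:=v_\sigma-v$, and let $\av_\tau$ be the average over $\sigma\in(-\tau,\tau)$. Our substitute for $\partial_s^2$ is
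\[
 Lv:=6\tau^{-2}\av_\tau\delta_\sigma v=\partial_s^2(\pi_\tau*v),\qquad\pi_\tau(\sigma):=\frac3{2\tau}\big([1-|\sigma|/\tau]^+\big)^2 .
\]
Here $\int\pi_\tau=1$. If $v$ is supported away from the ends of the $s$-interval, then
\begin{equation}\label{parts}
 \int v\cdot Lw\,ds=-3\tau^{-2}\av_\tau\int\delta_\sigma v\cdot\delta_\sigma w\,ds .
\end{equation}
Fix a cutoff $\theta\in C_c^\infty([0,r_0);[0,1])$ with $\theta(0)=1$. Let $e_2$ be the direction of the $y$-axis.

\begin{lem}\label{lem:solid}
Let $a_0\ge0$ and $B_0/K$ be tame functions of $(t,s)$, supported in a fixed compact part of the open arc, with $|B_0'|\lesssim K^2(a_0+\tau)$. Put $A:=\rho_\tau*a_0^2$, $B:=\rho_\tau*B_0$ and
\[
 \phi:=\theta(r)^2\,(A\,L\eta+Be_2),
\]
extended by zero to $Q$. Then $\phi\in L^\infty W^{2,q}\cap H^1H^1$, $|\phi|\lesssim K$, $|\partial_s\phi|\lesssim K/\tau$, and
\begin{equation}\label{solid}
 \int_{t_0}^t\Big(\langle DE(\eta),\phi\rangle+\int_Q\DD(\nabla\eta)\nabla\partial_t\eta:\nabla\phi-\varrho_s\int_Q\partial_t\eta\cdot\partial_t\phi\Big)\le C\Lambda .
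\end{equation}
\end{lem}

\begin{proof}
By \eqref{holder}, $|L\eta|\lesssim K$ and $|\partial_sL\eta|\lesssim K/\tau$. So only \eqref{solid} needs proof. Let $\cA:=\theta^2A$. By Minkowski's inequality, $\sqrt{\cA}$ is Lipschitz with constant $O(K)$, and $|\sqrt A-a_0|\lesssim K\tau$. In particular,
\begin{equation}\label{weights}
 \theta^2\big(K|(a_0^2)'|+|B_0'|\big)\lesssim K^2(\sqrt{\cA}+K\tau).
\end{equation}

\noindent{\bf(i) Differences and commutators.}
Let $F:=\nabla\eta$, $G:=\nabla^2\eta$, $S:=|G|^{q-2}G$ and $V:=|G|^{(q-2)/2}G$. We use the standard inequalities for the $q$-Laplacian,
\[
 \delta_\sigma S:\delta_\sigma G\approx|\delta_\sigma V|^2\approx(|G|+|G_\sigma|)^{q-2}|\delta_\sigma G|^2,\qquad
 |\delta_\sigma S|\lesssim(|G|+|G_\sigma|)^{\frac{q-2}2}|\delta_\sigma V| .
\]
Define nonnegative functions $d$, $M$ and $R$ by
\begin{gather*}
 d^2:=\tau^{-2}\av_{2\tau}|\delta_\sigma V|^2,\qquad M^2:=1+|G|^q+\av_{2\tau}|G_\sigma|^q,\\
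 R:=\tau^{-1}\av_{2\tau}|\delta_\sigma G|+|G|+K .
\end{gather*}
Then
\begin{equation}\label{Md}
 \|M\|_2\lesssim1,\qquad\tau d\lesssim M,\qquad|S|R\lesssim Md+KM^2,\qquad\tau^{-1}\av_\tau|\delta_\sigma S|\lesssim Md .
\end{equation}
In Cartesian coordinates, the shift by $\sigma$ is a smooth map with gradient $I+\sigma X+O(\sigma^2)$ and second gradient $\sigma\nabla X+O(\sigma^2)$, where $X$ does not depend on $\sigma$. Apply the chain rule to $\eta_\sigma$, and write $F_\sigma=F+\delta_\sigma F$ and $G_\sigma=G+\delta_\sigma G$ in the terms containing $X$. Terms linear in $\sigma$ have average zero, and $|\delta_\sigma F|\lesssim K\tau$. Therefore
\begin{equation}\label{comm}
 \nabla L\eta=LF+O(K),\qquad\nabla^2L\eta=LG+O(R).
\end{equation}
Moreover, $LF=\pi_\tau'*\partial_sF$, $\int\pi_\tau'=0$ and $|\delta_\sigma\partial_sF|\lesssim|\delta_\sigma G|+|\sigma||G|$. It follows that
\begin{equation}\label{DL}
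 |(\nabla L\eta)_\sigma|\lesssim R\quad\text{and}\quad|\delta_\sigma L\eta|\lesssim\tau R\qquad\text{for }|\sigma|\le\tau .
\end{equation}

\noindent{\bf(ii) The second-gradient term.}
We apply \eqref{parts}, with $\delta_\sigma(\cA S)=\cA\,\delta_\sigma S+S_\sigma\,\delta_\sigma\cA$ and $|\delta_\sigma\cA|\lesssim K\tau\sqrt{\cA}+K^2\tau^2$. This gives
\[
 \int\cA S:LG\le-c\tau^{-2}\av_\tau\int\cA|\delta_\sigma V|^2+C\int\big(K\sqrt{\cA}\,Md+K^2M^2\big).
\]
The first term on the right is at most $-c\int\cA d^2+CK^2$, because $\delta_{2\sigma}V=\delta_\sigma V+(\delta_\sigma V)_\sigma$ and $\cA\lesssim\cA_\sigma+K^2\tau^2$. By \eqref{comm} and \eqref{DL},
\[
 \nabla^2\phi=\cA\,LG+\theta^2(A''L\eta+B''e_2)\otimes\nabla s\otimes\nabla s+O\big(K\sqrt{\cA}\,R+K^2\big).
\]
The product of $S$ with the last term is $O(K\sqrt{\cA}Md+K^2M^2)$, by \eqref{Md}. For the middle term, note that for any $v$ and $w$,
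\[
 \Big|\int(\rho_\tau*v)''w\,ds\Big|=\Big|\iint v'(s)\rho_\tau'(\sigma)\,\delta_\sigma w(s)\,d\sigma\,ds\Big|\lesssim\int|v'|\,\tau^{-1}\av_\tau|\delta_\sigma w|\,ds .
\]
We use this with $v=Ka_0^2$ and $w=K^{-1}S:(L\eta\otimes\nabla s\otimes\nabla s)$, and then with $v=B_0$ and $w=S:(e_2\otimes\nabla s\otimes\nabla s)$. In both cases $\tau^{-1}\av_\tau|\delta_\sigma w|\lesssim Md+M^2$, by \eqref{Md} and \eqref{DL}. Together with \eqref{weights} and Young's inequality, we obtain
\[
 \int S:\nabla^2\phi\le-c\int\cA d^2+C\int\big(K^2\sqrt{\cA}\,Md+K^3M^2\big)\le CK^4\le C\Lambda .
\]

\noindent{\bf(iii) The other terms.}
By \eqref{comm}, $\nabla\phi=\cA\,LF+O(K^2)$. Hence \eqref{parts} gives $|\int DW(F):\nabla\phi|\lesssim K^2$. With $\DD=\DD(F)$, it also gives
\[
 \int\DD\,\partial_tF:\nabla\phi=-3\tau^{-2}\av_\tau\int\cA\DD\,\partial_t\delta_\sigma F:\delta_\sigma F+O(K^2D).
\]
Since $\DD$ is symmetric, we can integrate by parts in time. The endpoint terms are $O(K^2)$. The new integrand is bounded by a multiple of
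\[
 \tau^{-2}\|\partial_t(\cA\DD)\|_2\|\delta_\sigma F\|_\infty\|\delta_\sigma F\|_2\lesssim\tau^{-2}\cdot\tau^{-1/2}D\cdot K\tau\cdot\tau=\Lambda D .
\]
Finally, \eqref{parts} yields $|\int\cA\,\partial_t\eta\cdot L\partial_t\eta|\lesssim KD^2$. The rest of $\partial_t\phi$ has $L^2$-norm $O(\Lambda D)$.
\end{proof}

\subsection{The choice of the weights}
The obvious regularization of $Z_*$ is a product of mollified factors. Its derivative would force $B_0'$ to be of size $K/\tau$, which is far too large for Lemma~\ref{lem:solid}. We therefore replace a product $kh'$ by the integral $\lambda^{-1}\int_x^{x+\lambda h'}k$, whose derivative does not contain $k'$.

\begin{lem}\label{lem:bv}
There is a field $\phi$ with the following properties. It is a sum of fields as in Lemma~\ref{lem:solid}, one for each of the two arcs that lies in $\partial Q$. Let $\phi^\pm$ be its values on the arcs as functions of $x$, with $\phi^-:=0$ if the lower arc lies in $\partial\Omega$. Put
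\[
 \Phi_\pm:=\phi_1^\pm,\qquad\Psi_\pm(x):=\int_{-l}^x(H_\pm'\phi_1^\pm-\phi_2^\pm).
\]
Then $\supp\phi^\pm\subset[-l,l]$, $\Psi_+(l)=\Psi_-(l)$, and
\begin{gather}
 \Psi_+-\Psi_-=-Z_*+O(Kh+K^2\tau),\label{jump}\\
 \|(\Phi_\pm,\Psi_\pm')\|_\infty\lesssim K,\qquad\|(\Phi_\pm,\Psi_\pm')\|_{H^{1/2}}\lesssim\Lambda,\label{space}\\
 \|\partial_t\Phi_\pm\|_{H^{-1}}+\|\partial_t\Psi_\pm\|_{L^2(-4l,4l)}\lesssim\Lambda D.\label{time}
\end{gather}
\end{lem}

\begin{proof}
{\bf(i) Proof of \eqref{space} and \eqref{time}.}
These bounds hold for any field from Lemma~\ref{lem:solid} with the stated support. We drop the index $\pm$. Interpolation between $|\phi|\lesssim K$ and $|\partial_s\phi|\lesssim K/\tau$ gives \eqref{space}.

For $v\in H^1(\RR)$, the integrals $\int\Phi v\,dx$ and $\int\Psi'v\,dx$ are linear combinations of $\int\phi_i\gamma_j'\,v(\gamma_1)\,ds$. Let $\|v\|_{H^1}\le1$ and differentiate such an integral in time. By \eqref{parts} and \eqref{traces}, the term containing $L\partial_t\gamma$ is bounded by a multiple of
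\[
 \tau^{-2}\av_\tau\|\delta_\sigma\partial_t\gamma\|_2\,\|\delta_\sigma(A\gamma'v(\gamma_1))\|_2\lesssim\tau^{-2}\cdot\tau^{1/2}D\cdot K\tau=\Lambda D .
\]
The terms containing $\partial_tA$ and $\partial_tB$ are $O(\Lambda D)$ by tameness. The term containing $\partial_t\gamma'$ is at most $C\|\partial_t\gamma\|_{H^{1/2}}\|\phi\,v(\gamma_1)\|_{H^{1/2}}\lesssim\Lambda D$. The term containing $v'(\gamma_1)\partial_t\gamma_1$ is $O(KD)$. So $\partial_t\Phi$ and $\partial_t\Psi'$ are $O(\Lambda D)$ in $H^{-1}$. This implies \eqref{time}, and also $|\partial_t\Psi(l)|\lesssim\Lambda D$.

\noindent{\bf(ii) Regularizing $Z_*$.}
A bar denotes convolution with $\rho_\tau$ in $x$. By \eqref{traces}, the functions $\bar s_\pm$, $\bar s_\pm'$ and $\bar H_\pm'$ are tame. Hence so are
\[
 \zeta:=\chi_+(\bar s_+)\chi_-(\bar s_-),\qquad\zeta',\qquad k:=\frac{\bar s_+'\bar s_-'}{(1+(\bar H_-')^2)^2}\approx1 .
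\]
Let $\lambda:=c/K$, with $c$ so small that $\Theta(x):=x+\lambda\bar h'(x)$ satisfies $\frac12\le\Theta'\le2$. Then $k\circ\Theta$ is tame. The function
\[
 Z_1(x):=\frac1\lambda\int_x^{\Theta(x)}k
\]
is tame as well. Indeed, $Z_1'=k(\Theta)\bar h''+(k(\Theta)-k)/\lambda$ and $\partial_tZ_1=k(\Theta)\partial_t\bar h'+\lambda^{-1}\int_x^\Theta\partial_tk$, where $|\Theta-x|\lesssim\lambda$. Moreover, $Z_1=k\bar h'+O(|\bar h'|^2)$. By \eqref{hbounds}, $Z:=\zeta^4Z_1$ therefore satisfies
\begin{equation}\label{Z}
 Z=Z_*+O(Kh+K\tau),\qquad Z'=a\bar h''+b,
\end{equation}
where
\[
 a:=\zeta^4k(\Theta),\qquad b:=\zeta^4\,\frac{k(\Theta)-k}\lambda+4\zeta^3\zeta'Z_1 .
\]
The function $\sqrt a\approx\zeta^2$ is tame, and $b$ is $K\zeta^3$ times a tame function. So $|b'|\lesssim K^2\sqrt a$.

\noindent{\bf(iii) The weights.}
Put $b_+:=b$ and $b_-:=0$. If the lower arc lies in $\partial\Omega$, put $b_+:=b-a\bar H_-''$ instead; in that case $H_-$ is smooth and independent of time. On each arc in $\partial Q$, Lemma~\ref{lem:solid} applies with
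\[
 a_0:=(\sqrt a\,\bar s_\pm')\circ\gamma_{\pm,1},\qquad B_0:=b_\pm\circ\gamma_{\pm,1}.
\]
We have $A(\gamma_1')^2=a+O(K\tau)$ and $B=b_\pm+O(K^2\tau)$ at corresponding points. Let $\tilde\gamma:=\pi_\tau*\gamma$, so that $L\gamma=\tilde\gamma''$. Its slope $\tilde\kappa:=\tilde\gamma_2'/\tilde\gamma_1'$, viewed as a function of $x$, differs from $H_\pm'$ and from $\bar H_\pm'$ by $O(K\tau)$. Since $\tilde\gamma_2''-\tilde\kappa\tilde\gamma_1''=\tilde\gamma_1'\gamma_1'\,\partial_x\tilde\kappa$, we get
\[
 -\Psi_\pm'=a\,\partial_x\tilde\kappa+b_\pm+O(K^2\tau).
\]
An integration by parts shows that $\int_{-l}^xa\,\partial_x(\tilde\kappa-\bar H_\pm')=O(K^2\tau)$. Consequently $\Psi_+-\Psi_-=-Z+O(K^2\tau)$, and \eqref{jump} follows from \eqref{Z}.

In particular, $\Psi_+(l)-\Psi_-(l)=O(K^2\tau)$. We make this difference vanish by adding $c_0(t)\chi_+(s)$ to $B_0$ on the upper arc. Here $c_0$ is the difference divided by $\int(\rho_\tau*\chi_+)\gamma_{+,1}'\,ds\approx1$. Thus $|c_0|\lesssim K^2\tau$, and $|\partial_tc_0|\lesssim\Lambda D$ by step (i). The correction preserves \eqref{jump} and the hypotheses of Lemma~\ref{lem:solid}.
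\end{proof}

\subsection{The test field in the fluid}

\begin{lem}\label{lem:fluid}
Let $\phi$ be as in Lemma~\ref{lem:bv}. Then $\phi\circ\eta^{-1}$ has an extension $\xi$ to $[t_0,t_1]\times\Omega$ which becomes a test field after multiplication by a cutoff in time. It satisfies $\|\xi\|_{L^2(\Omega)}\lesssim K$ and
\[
 \Big|\cJ+2\int_\cF e(u):e(\xi)\Big|+\Big|\int_\cF u\cdot(\partial_t\xi+(u\cdot\nabla)\xi)\Big|\lesssim\Lambda D^2 .
\]
\end{lem}

\begin{proof}
{\bf(i) Extension from each side.}
For $|x|\le3l$ and $0<r\le l$, let
\[
 Y_\pm(x,r):=\rho_r*H_\pm\mp r,\qquad\hat\psi_\pm(x,r):=\rho_r*\Psi_\pm\mp r\,\rho_r*\Phi_\pm .
\]
We have $\partial_rY_\pm=\mp1+O(r^\alpha)$ and $|\nabla^2Y_\pm|\lesssim r^{\alpha-1}$. We may assume that $l$ was chosen so small that $|\partial_rY_\pm|\ge\frac12$. Since $h\le l/2$, the relation $\psi_\pm(x,Y_\pm(x,r))=\hat\psi_\pm(x,r)$ then defines $\psi_\pm$ on $\cG$. Write $\nabla^\perp:=(\partial_y,-\partial_x)$. As $\rho$ is even, on the graph of $H_\pm$ we have $\psi_\pm=\Psi_\pm$ and $\partial_y\psi_\pm=\Phi_\pm$. Hence $\nabla^\perp\psi_\pm=\phi^\pm$ there.

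The first derivatives of $\hat\psi_\pm$ are sums of convolutions of $\Psi_\pm'$ and $\Phi_\pm$ with kernels $r^{-1}\tilde\rho(\cdot/r)$, where $\tilde\rho\in C_c^\infty$. By Plancherel's theorem, such convolutions map $H^{1/2}(\RR)$ to $H^1(\RR\times(0,l))$ and $H^{-1/2}(\RR)$ to $L^2(\RR\times(0,l))$. So \eqref{space} gives
\begin{equation}\label{psi}
 |\nabla\psi_\pm|\lesssim K,\qquad\|\nabla^2\psi_\pm\|_{L^2(\cG)}\lesssim\Lambda .
\end{equation}
By \eqref{traces} and \eqref{time}, the function $\partial_t\psi_\pm=\partial_t\hat\psi_\pm-\partial_y\psi_\pm\,\partial_tY_\pm$ satisfies
\begin{equation}\label{psit}
 \sup_r\|(\partial_t\psi_\pm)(\cdot,Y_\pm(\cdot,r))\|_{L^2(-3l,3l)}\lesssim\Lambda D .
\end{equation}
We also have $\partial_t\nabla\psi_\pm\in L^2L^2$, with a bound depending on $N$. Indeed, $\partial_t\Phi_\pm$, $\partial_t\Psi_\pm'$ and $\partial_tH_\pm'$ lie in $L^2H^{-1/2}$. The other terms in the chain rule are bounded by $C_Nr^{\alpha-1}|\partial_tY_\pm|$.

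\noindent{\bf(ii) Gluing.}
Let $\tilde H_\pm:=\bar H_\pm\mp CK\tau^2$, with $C$ so large that $H_-<\tilde H_-$ and $\tilde H_+<H_+$. By \eqref{hbounds}, $\tilde H_+-\tilde H_-\approx h$. Define
\[
 \tilde z:=\frac{y-\tilde H_-}{\tilde H_+-\tilde H_-},\qquad\psi:=\psi_-+(\psi_+-\psi_-)P(\tilde z).
\]
Set $\xi:=\nabla^\perp\psi$ in $\cG$, $\xi:=\phi\circ\eta^{-1}$ in $\cS$, and $\xi:=0$ elsewhere. Since $\Psi_+(l)=\Psi_-(l)$, $\xi$ vanishes in $\cG\cap\{|x|\ge2l\}$. If the lower arc lies in $\partial\Omega$, it also vanishes below $\tilde H_-$. The field $\xi$ is continuous across the interfaces, which are graphs of $H^1$-functions of $(t,x)$. Its derivatives therefore have no singular part, and $\xi$ has the regularity of a test field.

By \eqref{jump}, \eqref{psi} and \eqref{hbounds}, in $\cG$ we have
\begin{equation}\label{diff}
 \psi_+-\psi_-=-Z_*+O(Kh+K^2\tau),\qquad|\psi_+-\psi_-|\lesssim K\sqrt h .
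\end{equation}
Thus $|\xi|\lesssim K/\sqrt h$ in $\cG$, which gives $\|\xi\|_2\lesssim K$. With $n:=(-\kappa,1)$, we claim that
\begin{equation}\label{hess}
 \big\|\nabla^2\psi+Z_*h^{-2}P''(z)\,n\otimes n\big\|_{L^2(\cG)}\lesssim\Lambda .
\end{equation}
Let $\beta:=|h'|+K\tau+K\tau^2/h$. Where $0<\tilde z<1$, differentiation gives
\[
 |\tilde z-z|\lesssim\beta,\qquad|\nabla\tilde z-n/h|\lesssim\beta/h,\qquad|\nabla^2\tilde z|\lesssim K/h+\beta/h^2 .
\]
By \eqref{hbounds}, $|Z_*|\beta\lesssim Kh+K\tau$. In this region, \eqref{diff} therefore yields
\[
 (\psi_+-\psi_-)\nabla^2(P(\tilde z))=-Z_*h^{-2}P''(z)\,n\otimes n+O(\omega).
\]
The rest of $\cG$ consists of two layers of thickness $O(K\tau^2)$, in which $P(\tilde z)$ is constant. The integral of $Z_*^2h^{-4}$ over them is $O(K^2\tau^2\int h^{-3})=O(\Lambda^2)$. All other terms of $\nabla^2\psi$ are $O(|\nabla^2\psi_+|+|\nabla^2\psi_-|+K/h)$. Now \eqref{hess} follows from \eqref{omega} and \eqref{psi}.

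\noindent{\bf(iii) The viscous term.}
By \eqref{hess}, we may replace $\nabla\xi$ by $-Z_*h^{-2}P''(z)\,(1,\kappa)\otimes n$, at a cost of $O(\Lambda D)$. Let $\cT:=\partial_x+\kappa\partial_y$. Using $\Div u=0$, we compute
\begin{align*}
 2\,(1,\kappa)\cdot e(u)n&=-4\kappa\,\partial_xu_1+(1-\kappa^2)(\partial_yu_1+\partial_xu_2)\\
 &=(1+\kappa^2)^2\partial_yu_1-\kappa(3+\kappa^2)\cT u_1+(1-\kappa^2)\cT u_2 .
\end{align*}
The first term in the last line contributes exactly $-\cJ$. It remains to estimate $\int_\cG h^{-2}P''(z)\,w\cdot\cT u$, where $w:=Z_*\,(-\kappa(3+\kappa^2),1-\kappa^2)$ is bounded in $C^\alpha$ and $|w|\lesssim|h'|$.

Let $\hat u(x,z):=u(x,H_-+zh)$, so that $\partial_x\hat u=\cT u+zh'\partial_yu$. Replacing $w$ by $\bar w$ and $\cT u$ by $\partial_x\hat u$ changes the integrand by $O(\omega|\nabla u|)$. Since $P'(0)=P'(1)=0$, integration by parts in $x$ and $z$ gives
\[
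 \iint\frac{\bar w}h\cdot\partial_x\hat u\,P''(z)\,dz\,dx=\int_\cG\Big(\frac{\bar w}h\Big)'\cdot\partial_yu\,P'(z)\,dx\,dy .
\]
By \eqref{hbounds}, $|(\bar w/h)'|\lesssim\omega$. So all these terms are $O(\Lambda D)$, by \eqref{omega}.

\noindent{\bf(iv) The inertial terms.}
Extend $u$ by zero. From $\sup_y|u|^2\le2\|u\|_{L^2_y}\|\partial_yu\|_{L^2_y}$ and $\sup_x\|u\|_{L^2_y}\lesssim D$ we get $\|\sup_y|u|^2\|_{L^2_x}\lesssim D^2$. Hence, by \eqref{hess} and \eqref{hbounds},
\[
 \int_\cG|u|^2|\nabla\xi|\lesssim\Lambda\|u\|_4^2+D^2\|h'/h\|_2\lesssim\big(\Lambda+\sqrt{KN}\big)D^2\lesssim\Lambda D^2 .
\]
Next, $|\partial_t(P(\tilde z))|\lesssim(|\partial_t\bar H_+|+|\partial_t\bar H_-|)/h$. So \eqref{psit} and \eqref{diff} give $\|\partial_t\psi\|_{L^2(\cG)}\lesssim\Lambda D$. Near the two graphs $\psi=\psi_\pm$, so the traces of $\partial_t\psi$ there are also $O(\Lambda D)$ in $L^2$. In $\int_\cG u\cdot\nabla^\perp\partial_t\psi$, insert a cutoff in $C_c^\infty(-3l,3l)$ that equals $1$ on $[-2l,2l]$, and integrate by parts. The result is $O(\Lambda D^2)$.
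\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t\in(t_0,t_1]$. In each chart, we test the equation with $\vartheta\xi$, where $\vartheta\in C_c^\infty((t_0,t);[0,1])$, $\int|\vartheta'|\le2$ and $\vartheta\to1$ pointwise. The force term and the term containing $\vartheta'$ are $O(K)$. The inertial term of the solid equals $\varrho_s\int_Q\partial_t\eta\cdot\partial_t\phi$. By Lemma~\ref{lem:fluid}, $\nu\int_{t_0}^t\cJ$ thus differs from the left-hand side of \eqref{solid} by $O(\Lambda)$. Hence $\int_{t_0}^t\cJ\le C\Lambda$. Proposition~\ref{prop:evol} and \eqref{Pcomp} now give
\[
 \sup_{[t_0,t_1]}\cP(\eta)\le C\big(1+\cP(\eta(t_0))\big)+CN^{0.99}.
\]
Choose $N:=\max\{N_0,\sup_{[t_0,t_1]}\cP(\eta)\}$. Then $N$ is bounded independently of $t_1$, and so $\cP(\eta)$ is bounded on $[0,T)$. By Lemma~\ref{lem:P}, $h(t,0)$ stays away from zero, which contradicts Lemma~\ref{lem:chart}(a). Therefore there is no contact pair. Thus $\eta(T)$ is separated, and $\cP(\eta)$ is bounded on $[0,T]$.
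\end{proof}

\section{Global existence}\label{sec:ex}

\begin{thm}[existence up to a collision]\label{thm:ex}
Let $q>2$. For all data as in Section~\ref{sec:model}, there are $T\in(0,\infty]$ and a weak solution on $[0,T)$ such that either $T=\infty$ or a collision occurs at time $T$. For a.e.\ $t<T$, it satisfies
\[
 \frac12\int_\Omega\varrho|u|^2(t)+E(\eta(t))+\int_0^t\cV_\eta(u,u)\le\frac12\int_\Omega\varrho_0|u_0|^2+E(\eta_0)+\int_0^t\!\!\int_\Omega\varrho f\cdot u .
\]
\end{thm}

This is the planar case of the existence theorem of \cite{BKS}, with the larger class of test fields from Remark~\ref{rem:class}. Together with Theorem~\ref{thm:main}, it immediately gives the following.

\begin{cor}[global injective solutions]\label{cor:global}
If $q\ge40$, then for all data there is a weak solution on $[0,\infty)$. For every $t\ge0$, its deformation is injective on $\bar Q$ and has positive distance from $\partial\Omega$. If $2<q<40$, the solution from Theorem~\ref{thm:ex} is global unless $\|\eta(t)\|_{C^{1,19/20}}$ becomes unbounded in finite time.
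\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We penalize the constraints $\partial_t\eta=u\circ\eta$ and $\Div u=0$ with a parameter $j\in\mathbb N$. The notation of Sections~\ref{sec:pen} and~\ref{sec:test} is no longer in use.

\noindent{\bf(i) Galerkin approximation.}
For any motion $\eta$ and any field $u$, put $z:=\partial_t\eta-u\circ\eta$, $\tilde z:=z\circ\eta^{-1}$ and
\[
 \fe:=\partial_t\varrho+\Div(\varrho u)=\varrho_f1_\cF\Div u-\varrho_f1_\cS\Div\tilde z-\Div\big((\varrho-\varrho_f)1_\cS\tilde z\big).
\]
If $E(\eta)$ is bounded, then $\varrho$ is bounded in $W^{1,q}(\cS)$. An integration by parts and the trace theorem then give
\begin{equation}\label{e}
 |\langle\fe,v\rangle|\le C\big(\|z\|_{H^1(Q)}+\|\Div u\|_{L^2(\cF)}\big)\|v\|_{H^{3/4}(\Omega)} .
\end{equation}
Let $V_n$ be spanned by the first $n$ eigenfunctions of the vector Dirichlet Laplacian on $\Omega$. Let $Y_n$ be increasing finite-dimensional spaces with dense union in $W^{2,q}(Q;\RR^2)$. We seek $\eta(t)\in\eta_0+Y_n$ and $u(t)\in V_n$ such that, for all $\phi\in Y_n$ and $w\in V_n$,
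\begin{align}
 j(z,\phi)_{H^1}&=-\langle DE(\eta),\phi\rangle,\label{G1}\\
 \frac d{dt}\int_\Omega\varrho u\cdot w&=\int_\Omega\varrho\big(u\cdot(u\cdot\nabla)w+f\cdot w\big)+\frac12\langle\fe,u\cdot w\rangle-\cV_\eta(u,w)\label{G2}\\
 &\qquad-j\int_\cF\Div u\,\Div w+j(z,w\circ\eta)_{H^1}.\notag
\end{align}
Initially $\eta=\eta_0$, and $u$ is the projection of $u_0$ in $L^2(\varrho_0)$. Equation \eqref{G1} determines $\partial_t\eta$, and then \eqref{G2} determines $\partial_tu$. So Peano's theorem applies. Taking $\phi=\partial_t\eta$ and $w=u$ yields
\[
 \frac d{dt}\Big(\frac12\int_\Omega\varrho|u|^2+E(\eta)\Big)+\cV_\eta(u,u)+j\|z\|_{H^1}^2+j\|\Div u\|_{L^2(\cF)}^2=\int_\Omega\varrho f\cdot u .
\]
The total mass is at most $\varrho_s|Q|+\varrho_f|\Omega|$, so the energy is bounded on bounded time intervals. By Lemma~\ref{lem:HK} and Korn's inequality in $H^1_0(\Omega)$, we have $c\le\varrho\le C$ and $\cV_\eta(u,u)\ge c\|u\|_{H^1}^2$. Thus, uniformly in $n$ and $j$, $\eta$ is bounded in $L^\infty W^{2,q}\cap H^1H^1$ and $u$ in $L^\infty L^2\cap L^2H^1_0$. The bracket in \eqref{e} is $O(j^{-1/2})$ in $L^2$ with respect to time. The solution continues until $\eta$ ceases to be separated. From then on we keep $\eta$ constant and set $u=0$.

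\noindent{\bf(ii) Compactness.}
We first let $n\to\infty$ and then $j\to\infty$. This step applies to both limits, and we denote either index by $i$. Along a subsequence, $\eta_i\to\eta$ in $C^1(\bar Q)$, locally uniformly in time, and $u_i\rightharpoonup u$. Let $T\le\infty$ be the first time at which $\eta$ is not separated, and fix $T'<T$. For large $i$, the approximations are separated on $[0,T']$ and solve their equations there. Also $\varrho_i\to\varrho$ in $L^1(\Omega)$ for each $t\le T'$.

We claim that $u_i\to u$ in $L^2L^2$. In the first limit, let $w$ be an eigenfunction. In the second, let $w\in C_c^\infty(\Omega;\RR^2)$ be solenoidal, or supported in $\cS(t)$ for all $t$ in some compact interval. By \eqref{G2}, respectively \eqref{eqj} below, $\int\varrho_iu_i\cdot w$ is bounded in $W^{1,8/7}$ on the interval in question. Here we used \eqref{e} and the bound on $u_i$ in $L^{8/3}H^{3/4}$. By a countable density argument, for a.e.\ $t$ these integrals converge to $\int\varrho u\cdot w$ for all such $w$.

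Let $X_i(t):=\|u_i(t)\|_{H^1}$, and add $j^{1/2}\|\Div u_j\|_{L^2(\cF_j)}$ in the second limit. Fix a time as above. Let $v$ be the weak $H^1$-limit of $u_i(t)$ along a subsequence on which $X_i(t)$ is bounded. Then $\int\varrho(v-u(t))\cdot w=0$ for all these $w$. In the first limit this gives $v=u(t)$. In the second it gives $v=u(t)$ in $\cS(t)$. Then $v-u(t)$ is solenoidal in all of $\Omega$, and again $v=u(t)$. By Rellich's theorem, $1_{\{X_i\le M\}}\|u_i-u\|_2\to0$ for a.e.\ $t$ and every $M$. Since $|\{X_i>M\}|\le CM^{-2}$, the claim follows. By interpolation, $u_i\to u$ also in $L^2H^{3/4}$.

\noindent{\bf(iii) The limit $n\to\infty$.}
Test \eqref{G1} with $\eta_n-\tilde\eta_n$, where $\tilde\eta_n$ takes values in $\eta_0+Y_n$ and converges to $\eta$ in $L^qW^{2,q}$. The uniform monotonicity of $G\mapsto|G|^{q-2}G$ gives $\eta_n\to\eta$ in $L^qW^{2,q}$. We can now pass to the limit in both equations and add them, with $\phi=\xi\circ\eta$. Call the limit $(\eta_j,u_j)$, and let $\fe_j$ be the weak limit of $\fe$. Then
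\begin{equation}\label{eqj}
 \cR_{\eta_j,u_j}(\xi)+\frac12\int\langle\fe_j,u_j\cdot\xi\rangle\,dt=j\iint_{\cF_j}\Div u_j\,\Div\xi .
\end{equation}
By eigenfunction expansion in the limit of \eqref{G2}, this holds for all $\xi\in L^\infty H^1_0\cap H^1L^2$ that vanish for $t\ge T'$ and satisfy $\xi\circ\eta_j\in L^2W^{2,q}$. Here we used $\|u\cdot\xi\|_{H^{3/4}}\le C\|u\|_{H^1}\|\xi\|_{H^1}$.

\noindent{\bf(iv) The elastic stress as $j\to\infty$.}
The limit $(\eta,u)$ satisfies both constraints and, by lower semicontinuity, the energy inequality. Write $\xi_j\rightsquigarrow\xi$ if the fields $\xi_j$ are admissible in \eqref{eqj}, bounded in $L^\infty H^1_0\cap H^1L^2$, and converge to $\xi$ in $L^2H^1$. In that case the term with $\fe_j$ tends to zero. By step (ii), all terms of $\cR_{\eta_j,u_j}(\xi_j)$ other than the elastic one converge to those of $\cR_{\eta,u}(\xi)$.

For $0\le\vartheta\in C_c^\infty((0,T')\times Q)$, the fields $(\vartheta(\eta_j-\eta))\circ\eta_j^{-1}\rightsquigarrow0$ vanish in $\cF_j$. Hence $\int\langle DE(\eta_j),\vartheta(\eta_j-\eta)\rangle\,dt\to0$. By monotonicity, $\nabla^2\eta_j\to\nabla^2\eta$ locally in $L^q$. It follows that
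\begin{equation}\label{DE}
 \int\langle DE(\eta_j),\phi\rangle\,dt\to\int\langle DE(\eta),\phi\rangle\,dt\qquad\text{for all }\phi\in L^\infty W^{2,q}.
\end{equation}

\noindent{\bf(v) Correcting the divergence.}
Let $\xi$ be a test field for $\eta$ that vanishes for $t\ge T'$. Choose a compact set $\Omega'\subset\Omega$ whose interior contains $\supp\xi(t)$ and $\overline{\cS(t)}$ for all $t\le T'$. By a partition of unity, we may assume that $\xi$ is supported in a short time interval.

On this interval and for large $j$, the interfaces are uniformly $C^1$-close to a fixed one. So we can cover $\Omega'$ by finitely many balls $B_i\Subset\Omega$ and find open cones $C_i$ such that
\begin{equation}\label{cone}
 \big((B_i\setminus\cS(t))+C_i\big)\cap B_i\subset\cF(t),\qquad\text{and likewise for }\cS_j(t),\ \cF_j(t).
\end{equation}
We can also fix a smooth function $b$ with $\int b=1$ that is supported in all $\cS_j(t)$. Choose $\chi_i,\vartheta_i\in C_c^\infty(B_i)$ with $\sum\chi_i=1$ on $\Omega'$ and $\vartheta_i=1$ near $\supp\chi_i$. Let $k_i(X):=X|X|^{-2}\omega_i(X/|X|)$, where $\omega_i$ is smooth on the unit circle, is supported in $C_i$ and has integral $1$. Then $\Div k_i$ is the Dirac mass.

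For $g$ supported in $\Omega'$, define
\[
 \cB_1g:=\sum_i\vartheta_i\,k_i*(\chi_ig),\qquad r(g):=\Div\cB_1g-g=\sum_i\nabla\vartheta_i\cdot k_i*(\chi_ig).
\]
By the Calder\'on--Zygmund theorem, $\cB_1$ maps $L^2$ to $H^1_0$ and $H^{-1}$ to $L^2$. By \eqref{cone}, $\cB_1g$ vanishes in $\cS_j(t)$ if $g$ does. The operator $r$ has a smooth kernel. Bogovski\u\i's operator on $\Omega$ is a bounded linear right inverse of the divergence, from the functions in $H^3_0$ with mean zero to $H^4_0$ \cite[Section III.3]{Galdi}. Let $\cB_2g$ be its value at $b\int r(g)-r(g)$. Then $\cB_2$ maps $H^{-1}$ to $H^4_0\subset C^2$, and $\cB:=\cB_1+\cB_2$ satisfies $\Div\cB g=g$ in $\cF_j(t)$. None of these operators depends on $t$ or $j$.

\noindent{\bf(vi) Approximating the test field.}
Extend $\eta$, $\eta_j$ and $\phi:=\xi\circ\eta$ beyond $Q$ by Stein's linear extension operator. There is a neighborhood $Q'$ of $\bar Q$ on which $\eta(t)$ and $\eta_j(t)$, for large $j$, are uniformly bi-Lipschitz with images in $\Omega'$. We cut $\phi$ off in $Q'\setminus\bar Q$. The field $\xi^F:=\xi-\phi\circ\eta^{-1}$ vanishes in $\cS$. With unit vectors $e_i\in C_i$, put
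\[
 \xi_j:=\phi\circ\eta_j^{-1}+\sum_i(\chi_i\xi^F)(\cdot-\eps_je_i).
\]
By \eqref{cone}, the sum vanishes in $\cS_j$ if $\eps_j\to0$ slowly enough. Then $\xi_j\rightsquigarrow\xi$, and $\xi_j\circ\eta_j=\phi$ on $Q$.

The functions $g_j:=1_{\cF_j}\Div\xi_j$ are bounded in $L^\infty L^2$ and tend to zero in $L^2L^2$. They are also bounded in $H^1H^{-1}$, as one sees by differentiating
\[
 \int_\Omega g_jv=-\int_\Omega\xi_j\cdot\nabla v-\int_Q(\cof\nabla\eta_j:\nabla\phi)\,v\circ\eta_j,\qquad v\in H^1_0(\Omega),
\]
in time. Consequently $\xi_j-\cB g_j\rightsquigarrow\xi$. These fields are solenoidal in $\cF_j$, so the right-hand side of \eqref{eqj} vanishes for them. Their compositions with $\eta_j$ equal $\phi-(\cB_2g_j)\circ\eta_j$, which tends to $\phi$ in $L^2W^{2,q}$. By step (iv), and in particular \eqref{DE}, we conclude that $\cR_{\eta,u}(\xi)=0$.
\end{proof}

\end{document}
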